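\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[THE QUADRATIC TRANSPORTATION COST CONSTANT]
{THE CONSTANT IN TALAGRAND'S QUADRATIC TRANSPORTATION COST INEQUALITY,
UP TO AN ADDITIVE ERROR.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any complete separable metric space, the inequality $T_2$ holds if and only
if there is a Poincar\'e inequality and the distance to the complement of a set
has a Gaussian moment on that set, uniformly over sets of measure at most $1/2$.
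If $C_P$ and $G$ are the best constants in these two conditions, the best
constant in $T_2$ is $\max(C_P,G)$, up to an error of at most $240\min(C_P,G)$.
We also construct a smooth measure $e^{-V}dx$ with $V''\ge-1$ which satisfies
$T_2(1)$ and no logarithmic Sobolev inequality. Hence the restriction on the
constants in the converse theorem of Otto and Villani is optimal, including at
the endpoint.
\end{abstract}

\maketitle

\section{\bf Introduction, setting and main results.}\label{I}

Talagrand's inequality \cite{Ta} is weaker than the logarithmic Sobolev
inequality and stronger than the Poincar\'e inequality (\cite{OV}, \cite{BGL},
\cite{CG06}). In this paper we determine what must be added to the Poincar\'e
inequality in order to obtain it.
\medskip

Let $(E,d)$ be a complete separable metric space and $\mu$ a Borel probability
measure on $E$. For another probability measure $\nu$, put
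$$W_2^2(\nu,\mu)=\inf_\pi\int d^2(x,y)\,\pi(dx,dy),\qquad
H(\nu,\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu,$$
where $\pi$ runs over the couplings of $\nu$ and $\mu$, and $H=+\infty$ unless
$\nu\ll\mu$. We say that $\mu$ satisfies $T_2(C)$ if
\begin{equation}\label{T2}
W_2^2(\nu,\mu)\le 2C\,H(\nu,\mu)\qquad\text{for all }\nu ,
\end{equation}
and we call $C_T=C_T(\mu)\in[0,\infty]$ the best constant. Similarly
$C_P=C_P(\mu)$ is the best constant in the Poincar\'e inequality
\begin{equation}\label{P}
\Var_\mu(f)\le C_P\int|\nabla f|^2\,d\mu\qquad
\text{for all bounded Lipschitz }f .
\end{equation}
Here $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$, with the value $0$ at
isolated points. If $\mu(B)>0$ we write $\mu_B=\one_B\,\mu/\mu(B)$.
\medskip

For the analogous inequality $T_1$, Djellout, Guillin and Wu \cite{DGW} found a
very simple criterion: it holds exactly when, for some $\varepsilon>0$ and $x_0$,
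\begin{equation}\tag{EI}
\int e^{\varepsilon d^2(x,x_0)}\,\mu(dx)<\infty .
\end{equation}
Our starting point is the following result of Cattiaux and Guillin for $T_2$.

\begin{theorem}\label{thCG} \cite[Theorem 1.10]{CG03} \quad
Let $\mu=e^{-V}dx$ on a complete Riemannian manifold, with $V\in C^3$ and a non
explosive associated diffusion. Then $T_2$ is equivalent to the conjunction of a
Poincar\'e inequality, of {\rm(EI)}, and of the existence of $a>e^{3/2}$ and
$c$ such that
\begin{equation}\tag{Tronc}
W_2^2(\nu_a,\nu)\le c\,H(\nu,\mu)\qquad\text{whenever }H(\nu,\mu)\le1/2 ,
\end{equation}
where $\nu_a$ is $\nu$ conditioned on $\{d\nu/d\mu\le a\}$.
\end{theorem}

Condition (Tronc) is itself a transportation inequality, and Gozlan \cite{Go12}
showed that it cannot be dropped. Two other characterizations are now known in
general spaces. Gozlan \cite{Go09} proved that $T_2$ is equivalent, with no loss
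in the constant, to Gaussian concentration for all the products
$\mu^{\otimes n}$. Gozlan, Roberto and Samson (\cite{GRS11}, \cite{GRS14})
proved that it is equivalent, up to a numerical factor, to a logarithmic Sobolev
inequality restricted to semiconvex functions.

Closest to our purpose are two results which only involve the measure of sets.
Lata{\l}a and Wojtaszczyk \cite[Section 2]{LW} showed on $\R^n$ that Maurey's
property $(\tau)$, which for the quadratic cost is a form of $T_2$, forces the
enlargements of every set to grow at a Gaussian rate. They proved the converse
under Cheeger's inequality, which is not a necessary condition. On the real
line, Gozlan \cite{Go12} obtained a true equivalence, with constants matching up
to numerical factors: $T_2$ amounts to a Poincar\'e inequality together with
uniform Gaussian integrability of $\mu$ conditioned on half-lines. His proof
relies on one coupling being optimal for all convex costs, which is special to
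dimension one.
\medskip

We shall use Gozlan's condition with arbitrary sets in place of half-lines.
Let $G=G(\mu)\in[0,\infty]$ be the infimum of the positive numbers for which
\begin{equation}\label{G}
\int_B\exp\Big(\frac{d^2(x,B^c)}{2G}\Big)\,\mu(dx)\le e\,\mu(B)
\qquad\text{for all Borel $B$ with }\mu(B)\le\tfrac12 .
\end{equation}
This is a version of (EI) in which the distance is measured from the complement
of a set and $\mu$ is conditioned on that set. It replaces both (EI) and
(Tronc), and no regularity of $E$ or $\mu$ is needed.

\begin{theorem}\label{main}
A probability measure on a complete separable metric space satisfies $T_2$ if
and only if $C_P$ and $G$ are both finite. In that case
\begin{equation}\label{mainineq}
\max\,(C_P\,,\,G-C_P)\ \le\ C_T\ \le\ \min\,(G+35\,C_P\,,\,C_P+240\,G).
\end{equation}
In particular
$$\big|\,C_T-\max(C_P,G)\,\big|\ \le\ 240\,\min(C_P,G).$$
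\end{theorem}

Thus $C_T$ is always of order $\max(C_P,G)$, with constants independent of the
dimension. Moreover the ratio $C_T/\max(C_P,G)$ tends to $1$ when $G/C_P$ tends
either to $0$ or to $\infty$. To our knowledge this last fact is new even on the
line. The error term cannot be replaced by $o(\min(C_P,G))$, see Remark
\ref{remerror}.
\medskip

The criterion can be written with two sets and no integral. Let $\Gamma$ be the
best constant such that
\begin{equation}\label{Gamma}
d^2(A,B^c)\le\Gamma\,\Big(1+\log\frac{\mu(B)}{\mu(A)}\Big)
\qquad\text{whenever }A\subset B,\ \ 0<\mu(A),\ \ \mu(B)\le\tfrac12 .
\end{equation}
This is essentially the growth condition of \cite{LW}.

\begin{corollary}\label{cor} \quad
\begin{enumerate}
\item One has $\Gamma\le2G\le3\Gamma$. Hence $T_2$ is equivalent to a
Poincar\'e inequality together with \eqref{Gamma}.
\item If the support of $\mu$ has diameter $D$, then
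$C_P\le C_T\le C_P+120\,D^2$.
\item If $\tilde\mu=e^{U}\mu$ is a probability measure and
$\omega=\sup U-\inf U<\infty$, then
$$C_T(\tilde\mu)\le C_P(\tilde\mu)+5760\,(1+\omega)\,C_T(\mu).$$
\end{enumerate}
\end{corollary}

By (2), on a fixed bounded space any asymptotic formula for a diverging
Poincar\'e constant, for instance at low temperature, is also valid for $C_T$.
Part (3) should be compared with the bound
$C_T(\tilde\mu)\le8e^\omega C_T(\mu)$ of \cite{GRS11} on $\R^n$. It shows that
the exponential loss comes only from the Poincar\'e constant, for which
$C_P(\tilde\mu)\le e^\omega C_P(\mu)$.
\medskip

Our method also settles a problem recalled in the introduction of \cite{CG03}
and raised again in \cite[Section 2]{GLWW}. Let $\mu=e^{-V}dx$ on $\R^n$ satisfy
$T_2(C)$ and $\operatorname{Hess}V\ge K\,\mathrm{Id}$. Otto and Villani
\cite[Corollary 3.1]{OV} proved that if $1+KC>0$, then $\mu$ satisfies a
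logarithmic Sobolev inequality
$$\Ent_\mu(f^2):=\int f^2\log\frac{f^2}{\int f^2d\mu}\,d\mu
\le C'\int|\nabla f|^2d\mu .$$
The question is whether the restriction $1+KC>0$ is needed. The measures of
\cite{CG06} and \cite{Go12} which separate the two inequalities have no lower
curvature bound. Chen and Wang \cite{CW} showed that the threshold in Wang's
related integrability criterion \cite{Wa} is optimal, but integrability is a
weaker hypothesis than $T_2$. We obtain the following answer.

\begin{theorem}\label{thOV}
Let $n\ge1$, $C>0$ and $K\in\R$ with $1+KC\le0$. There is $V\in C^\infty(\R^n)$
with $\operatorname{Hess}V\ge K\,\mathrm{Id}$ such that $e^{-V}dx$ is a
probability measure which satisfies $T_2(C)$ and no logarithmic Sobolev
inequality.
\end{theorem}

Section \ref{II} contains a transportation inequality for general costs, which
gives $C_T\le G+35C_P$. The remaining bounds in Theorem \ref{main}, and
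Corollary \ref{cor}, are proved in section \ref{III}. Section \ref{IV} contains
the proof of Theorem \ref{thOV} and two remarks on optimality.

\section{\bf Transportation inequalities for general costs.}\label{II}

All our constants vanish for a Dirac mass. We exclude this case, so that $C_P$,
$G$ and $\Gamma$ are positive. If $G$ is finite, then \eqref{G} holds for $G$
itself, by monotone convergence.

We use two standard tools. The first is the dual formulation of Bobkov and
G\"otze (\cite{BG}, \cite{BGL}), which combines Kantorovich duality with the
variational formula for $H$. If $\beta\ge0$ is continuous and $\beta(0)=0$, the
inequality
\begin{equation}\label{Tbeta}
\inf_\pi\int\beta(d(x,y))\,\pi(dx,dy)\le H(\nu,\mu)\qquad\text{for all }\nu
\end{equation}
holds if and only if, for all bounded Lipschitz $g$,
\begin{equation}\label{dual}
\log\int e^g\,d\mu\le\int\sup_{x}\big\{g(x)-\beta(d(x,y))\big\}\,\mu(dy).
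\end{equation}

The second is the Hopf--Lax formula. For $g$ bounded and Lipschitz, set $P_0g=g$
and
$$P_tg(y)=\sup_x\Big\{g(x)-\frac{d^2(x,y)}{2t}\Big\},\qquad t>0 .$$
Thus $T_2(C)$ reads $\log\int e^gd\mu\le\int P_Cg\,d\mu$. In any metric space,
$(t,y)\mapsto P_tg(y)$ is bounded, Lipschitz and nondecreasing in $t$, and for
every $y$
\begin{equation}\label{HJ}
\partial_tP_tg(y)\ge\tfrac12|\nabla P_tg|^2(y)\qquad\text{for almost every }t>0
\end{equation}
(see \cite[Section 3]{AGS13} and \cite[Section 3]{AGS14}). The triangle
inequality gives $P_{t-s}P_sg\le P_tg$, that is
\begin{equation}\label{semi}
P_sg(x)\le P_tg(y)+\frac{d^2(x,y)}{2(t-s)},\qquad 0\le s<t .
\end{equation}

For a probability density $h$ with respect to $\mu$, put
$\chi^2(h)=\int(h-1)^2d\mu$. The next lemma is the dual form of the inequality
$W_2^2(h\mu,\mu)\le4C_P\,\chi^2(h)$. In smooth settings this is known: see
Jourdain \cite{Jo}, Peyre \cite{Pe}, Ledoux \cite{Le}, and Liu \cite{Liu} for a
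better constant. We give a proof valid in metric spaces, with the linear
interpolation of densities used in \cite{Pe}.

\begin{lemma}\label{chi}
Assume $C_P<\infty$. If $u$ is bounded and Lipschitz, $h$ is a bounded
probability density and $\tau>0$, then
$$\int uh\,d\mu\le\int P_\tau u\,d\mu+\frac{2C_P}{\tau}\,\chi^2(h).$$
\end{lemma}

\begin{proof}
For $0\le t\le\tau$ let $h_t=h+(t/\tau)^2(1-h)$, so that $h_t\ge(t/\tau)^2$. The
function $\psi(t)=\int h_t\,P_tu\,d\mu$ is Lipschitz. Write
$\sigma^2=\Var_\mu(P_tu)$. By \eqref{HJ}, \eqref{P} and the Cauchy--Schwarz
inequality, for almost every $t$,
$$\psi'(t)\ge\frac{t^2}{\tau^2}\,\frac{\sigma^2}{2C_P}
-\frac{2t}{\tau^2}\,\sigma\sqrt{\chi^2(h)}\ \ge\ -\frac{2C_P}{\tau^2}\,\chi^2(h).$$
Integrate over $[0,\tau]$.
\end{proof}

As in \cite{CG03}, the Poincar\'e inequality will only be applied to bounded
densities. However, we do not remove the part of the density which is too large.
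We average it over a superlevel set of a dual potential, and the integrability
assumption bounds this average.

\begin{proposition}\label{general}
Let $\alpha:[0,\infty)\to[0,\infty)$ be nondecreasing, locally Lipschitz and
unbounded, with $\alpha(0)=0$. Assume that $C_P<\infty$ and that
\begin{equation}\label{Halpha}
\int_Be^{\alpha(d(x,B^c))}\,\mu(dx)\le e\,\mu(B)
\qquad\text{whenever }\mu(B)\le\tfrac12 .
\end{equation}
Then \eqref{Tbeta} holds with
$$\beta(r)=\inf_{0\le s\le r}\Big\{\alpha(s)+\frac{(r-s)^2}{70\,C_P}\Big\}.$$
\end{proposition}

\begin{proof}
Let $g$ be bounded and Lipschitz, normalized by $\int e^gd\mu=1$. Put
$$\tau=35\,C_P,\qquad u(z)=\sup_x\big\{g(x)-\alpha(d(x,z))\big\}.$$
Then $u\ge g$ and $u$ is bounded. It is also Lipschitz, because $\alpha$ may be
replaced in its definition by the Lipschitz function
$\min(\alpha,\sup g-\inf g)$. Since $\alpha$ is nondecreasing, the triangle
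inequality gives $P_\tau u(y)\le\sup_x\{g(x)-\beta(d(x,y))\}$. By \eqref{dual}
it is therefore enough to prove that $\int P_\tau u\,d\mu\ge0$.

Suppose not. By Lemma \ref{chi},
\begin{equation}\label{contra}
\int uh\,d\mu<\tfrac2{35}\,\chi^2(h)\qquad
\text{for every bounded probability density }h .
\end{equation}
Let $B=\{u>2\}$. If $\mu(B)>1/2$, the density $h=\one_B/\mu(B)$ has
$\chi^2(h)<1$ and violates \eqref{contra}. So $\mu(B)\le1/2$. By the definition
of $u$ we have $g\le2+\alpha(d(\cdot,B^c))$. Hence \eqref{Halpha} gives
$$\int_Be^g\,d\mu=k\,\mu(B)\qquad\text{for some }k\in[0,e^3].$$

Now take the probability density $h=e^g\one_{B^c}+k\one_B$. On $B^c$ we have
$\log h\le u\le2$. Therefore
$$\int uh\,d\mu=\int(uh-h+1)\,d\mu
\ge\int_{B^c}(h\log h-h+1)\,d\mu+(k+1)\,\mu(B).$$
For $0<x\le e^2$, Taylor's formula gives
$$x\log x-x+1\ge\frac{(x-1)^2}{2e^2}\ge\tfrac2{35}(x-1)^2 .$$
Also $k+1\ge\frac2{35}(k-1)^2$ on $[0,e^3]$, since the difference is concave and
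is positive at both endpoints. Thus $\int uh\,d\mu\ge\frac2{35}\chi^2(h)$, which
contradicts \eqref{contra}.
\end{proof}

For $\alpha(r)=r^2/(2G)$ one finds $\beta(r)=r^2/(2(G+35C_P))$. Hence
\begin{equation}\label{first}
C_T\le G+35\,C_P .
\end{equation}

\section{\bf Large Poincar\'e constants and the proof of Theorem \ref{main}.}
\label{III}

The bound \eqref{first} loses a constant factor when $G$ is small compared with
$C_P$. In that range we follow the Hamilton--Jacobi argument of \cite{BGL}, using
the Poincar\'e inequality in place of the logarithmic Sobolev inequality. The
next lemma shows that the resulting error is cubic and only involves upper
deviations. These will be controlled by \eqref{G}.

\begin{lemma}\label{cubic}
If $v>0$ is bounded and $\int v^2d\mu=1$, then
$$\Ent_\mu(v^2)\le2\Var_\mu(v)+\tfrac54\int(v-1)_+^3\,d\mu .$$
\end{lemma}

\begin{proof}
Put $z=v-1$. The fourth derivative of $x\mapsto x^2\log x^2-x^2+1$ is negative
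on $(0,\infty)$. Taylor's formula at $1$ then gives
$$\Ent_\mu(v^2)\le2\int z^2d\mu+\tfrac23\int z^3d\mu .$$
The normalization means that $\int z\,d\mu=-\frac12\int z^2d\mu$, so
$$2\int z^2d\mu=2\Var_\mu(v)+\tfrac12\Big(\int z^2d\mu\Big)^2 .$$
Since $|z|\le1+v^2/8$, the Cauchy--Schwarz inequality yields
$(\int z^2d\mu)^2\le\frac98\int|z|^3d\mu$. Finally
$\frac23z^3+\frac9{16}|z|^3\le\frac54z_+^3$.
\end{proof}

\begin{proposition}\label{second}
If $7G\le C_P<\infty$, then $C_T\le C_P+160\,G$.
\end{proposition}

\begin{proof}
Put $T=C_P$ and $\delta=G/T\le1/7$. Let $g$ be bounded and Lipschitz, and write
$u_t=P_tg$ and $w=u_T$. Adding a constant to $g$, we assume that
$\int w\,d\mu=0$. Set
$$\xi=\min(w_+,\delta),\qquad J=\int(2w\xi-\xi^2)\,d\mu\ \ge0 .$$
We shall prove that
\begin{equation}\label{goal}
\log\int e^g\,d\mu\ \le\ 20\,\delta J\ \le\ \int P_{160G}\,w\,d\mu .
\end{equation}
Since $P_{160G}\,w\le P_{T+160G}\,g$, this gives the proposition.

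The second inequality in \eqref{goal} follows from Lemma \ref{chi}. Indeed
$h=1+40\delta(\xi-\int\xi\,d\mu)$ is a probability density, because
$40\delta^2\le1$. For $\tau=160G$ we have $2C_P/\tau=1/(80\delta)$, so
$$\int P_\tau w\,d\mu\ge40\delta\int w\xi\,d\mu
-\frac{(40\delta)^2}{80\delta}\int\xi^2d\mu=20\,\delta J .$$
We prove the first inequality in three steps.
\smallskip

{\it Step 1: interpolation.} For $0\le t<T$ put
$$\lambda=1-\frac tT,\qquad F(t)=\frac1\lambda\log\int e^{\lambda u_t}d\mu,
\qquad v=e^{\lambda(u_t-F(t))/2}.$$
Then $F$ is locally Lipschitz, $F(0)=\log\int e^gd\mu$, and $F$ extends
continuously by $F(T)=\int w\,d\mu=0$. Also $\int v^2d\mu=1$ and
$|\nabla v|=\frac\lambda2v|\nabla u_t|$. By \eqref{HJ}, \eqref{P} and Lemma
\ref{cubic}, for almost every $t$,
\begin{equation}\label{Fprime}
\begin{aligned}
-F'(t)&=\frac{\Ent_\mu(v^2)}{T\lambda^2}-\int v^2\,\partial_tu_t\,d\mu\\
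&\le\frac{\Ent_\mu(v^2)-2\Var_\mu(v)}{T\lambda^2}
\ \le\ \frac5{4T\lambda^2}\int(v-1)_+^3\,d\mu .
\end{aligned}
\end{equation}
As in \cite{CG06} and \cite{CGW}, only the times at which $F(t)\ge0$ matter.
\smallskip

{\it Step 2: the cubic term.} Fix $t<T$ with $F(t)\ge0$, and put
$$s=\frac{t+T}2,\qquad a=\frac{2\delta}\lambda=\frac{2G}{T-t},
\qquad B=\{u_s>a/2\}.$$
By \eqref{semi}, for all $x$ and $y$,
\begin{equation}\label{two}
u_s(x)\le w(y)+a\,\frac{d^2(x,y)}{2G},\qquad
u_t(x)\le u_s(y)+a\,\frac{d^2(x,y)}{2G}.
\end{equation}

We claim that $\mu(B)\le1/2$. Otherwise \eqref{G} applies to $B^c$, and Jensen's
inequality gives
$$\int\frac{d^2(y,B)}{2G}\,\mu(dy)\le\mu(B^c)<\tfrac12 .$$
But the first inequality in \eqref{two} shows that
$w/a\ge\frac12-d^2(\cdot,B)/(2G)$. So $\int w\,d\mu>0$, a contradiction.

Let $X=(u_t)_+/a$ and $\varphi=\min(2w_+/a,1)$. Since $F(t)\ge0$, we have
$(v-1)_+\le e^{\delta X}-1$. Recall that $u_t\le u_s\le w$. On $B^c$ this gives
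$X\le\varphi/2\le1/2$, so that
$$(v-1)_+^3\le(2\delta X)^3\le\delta^3\varphi^2\qquad\text{on }B^c .$$
On $B$ we have $\varphi=1$, and the second inequality in \eqref{two} gives
$X\le\frac12+d^2(\cdot,B^c)/(2G)$. By convexity and the inequality
$y-1\le y^2/4$,
$$e^{\delta X}-1\le6\delta\,(e^{X/6}-1)\le\tfrac32\,\delta\,e^{X/3}.$$
Hence, by \eqref{G},
$$\int_B(v-1)_+^3\,d\mu\le\tfrac{27}8\,e^{3/2}\,\delta^3\mu(B)\le16\,\delta^3\mu(B).$$
Adding the two parts, we obtain
\begin{equation}\label{cube}
\int(v-1)_+^3\,d\mu\le16\,\delta^3\int\varphi^2d\mu
=16\,\delta\lambda^2\int\min(w_+,\delta/\lambda)^2\,d\mu .
\end{equation}

{\it Step 3: integration.} If $F(0)\le0$ there is nothing to prove. Otherwise
integrate \eqref{Fprime} from $0$ to the first zero of $F$ in $[0,T]$, using
\eqref{cube}. Since $\int_0^1\min(w_+,\delta/\lambda)^2d\lambda=2w\xi-\xi^2$,
we get
$$F(0)\le20\,\delta\int\!\!\int_0^1\min(w_+,\delta/\lambda)^2\,d\lambda\,d\mu
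=20\,\delta J .$$
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $C_P$ and $G$ are finite. The first upper bound in
\eqref{mainineq} is \eqref{first}. The second follows from Proposition
\ref{second} if $7G\le C_P$. If $7G>C_P$, it follows from
$G+35C_P\le C_P+239\,G$.
\smallskip

Conversely, suppose that $C_T<\infty$. The bound $C_P\le C_T$ is the usual
linearization (\cite{OV}, \cite{BGL}), which we recall. For $f$ bounded and
Lipschitz, \eqref{dual} gives
$\log\int e^{\varepsilon f}d\mu\le\varepsilon\int P_{\varepsilon C_T}f\,d\mu$.
The quotient $(P_tf-f)/t$ is uniformly bounded, and its upper limit as $t\to0$
is at most $|\nabla f|^2/2$. Expanding to second order in $\varepsilon$ and
using Fatou's lemma gives $\Var_\mu(f)\le C_T\int|\nabla f|^2d\mu$.

It remains to prove that $G\le C$, where $C=C_T+C_P$. Let $0<\mu(B)\le1/2$. For
a probability measure $\rho$ on $B$, put $\nu=\one_{B^c}\mu+\mu(B)\rho$. If $f$
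is bounded, $1$-Lipschitz and vanishes on $B^c$, then
\begin{equation}\label{local}
\begin{aligned}
H(\nu,\mu)&=\mu(B)\,H(\rho,\mu_B),\\
W_2(\nu,\mu)&\ge\sqrt{\mu(B)}\,\big(\|f\|_{L^2(\rho)}-\|f\|_{L^2(\mu_B)}\big),
\end{aligned}
\end{equation}
the second line by Minkowski's inequality applied to a coupling.

Take $f=\min((d(\cdot,B^c)-1/N)_+,N)$, so that $|\nabla f|\le\one_B$. By the
Cauchy--Schwarz inequality,
$$\tfrac12\int f^2d\mu\le(1-\mu(B))\int f^2d\mu\le\Var_\mu(f)\le C_P\,\mu(B).$$
Thus $\|f\|_{L^2(\mu_B)}\le\sqrt{2C_P}$. Now \eqref{T2} and \eqref{local} give
$$\int f^2d\rho\le\Big(\sqrt{2C_P}+\sqrt{2C_T\,H(\rho,\mu_B)}\Big)^2
\le2C\,\big(1+H(\rho,\mu_B)\big).$$
For $\rho$ proportional to $e^{f^2/(2C)}\mu_B$, this says that
$\log\int e^{f^2/(2C)}d\mu_B\le1$. Letting $N\to\infty$ we obtain \eqref{G} with
the constant $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
{\it Part (1).} Markov's inequality in \eqref{G} gives $\Gamma\le2G$.
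Conversely, \eqref{Gamma} gives
$\mu_B\big(d^2(\cdot,B^c)\ge\Gamma(1+s)\big)\le e^{-s}$ for $s\ge0$. Hence
$$\int e^{d^2(x,B^c)/(3\Gamma)}\,\mu_B(dx)\le\tfrac32\,e^{1/3}<e .$$

{\it Part (2).} If $\mu(B)\le1/2$, then $B^c$ meets the support of $\mu$. So
$d(\cdot,B^c)\le D$ almost everywhere, and $G\le D^2/2$.
\smallskip

{\it Part (3).} Let $A\subset B$ with $0<\tilde\mu(A)$ and
$\tilde\mu(B)\le1/2$. Put $r=d(A,B^c)$, which we may assume positive, and
$\ell=\log(\tilde\mu(B)/\tilde\mu(A))$. If $\mu(B)\le1/2$, then
$r^2\le\Gamma(\mu)(1+\omega+\ell)$.

Suppose that $\mu(B)>1/2$. The open $r/2$-neighborhoods of $A$ and $B^c$ are
disjoint. So for $S=A$ or for $S=B^c$, the neighborhood of $S$ has $\mu$-measure
at most $1/2<\mu(B)$. In both cases $\tilde\mu(S)\ge\tilde\mu(A)$, and therefore
$$\frac{r^2}4\le\Gamma(\mu)\Big(1+\log\frac{\mu(B)}{\mu(S)}\Big)
\le\Gamma(\mu)\,(1+\omega+\ell).$$
We conclude that $\Gamma(\tilde\mu)\le4(1+\omega)\Gamma(\mu)$. Part (1) and
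$G(\mu)\le2C_T(\mu)$ now give $G(\tilde\mu)\le24(1+\omega)C_T(\mu)$. Apply
Theorem \ref{main} to $\tilde\mu$.
\end{proof}

\section{\bf The curvature threshold and the proof of Theorem \ref{thOV}.}
\label{IV}

At the endpoint $1+KC=0$ no additive error is allowed. We therefore return to
Proposition \ref{general} and apply it to $m=\frac12e^{-|x|}dx$. It is classical
that $C_P(m)=4$, and the isoperimetric inequality for $m$ (see \cite{BH}) gives
\begin{equation}\label{iso}
m\big(d(\cdot,B^c)>r\big)\le e^{-r}\,m(B)\qquad\text{if }m(B)\le\tfrac12,\ r\ge0 .
\end{equation}
Deducing $T_2$ from a contraction property of the monotone map from $m$ is the
method of \cite{Go12}. What we need in addition is the exact coefficient of the
quadratic term.

\begin{lemma}\label{line}
Let $\Phi$ be an increasing bijection of $\R$ which maps $\mu$ to $m$. If
$$\Phi(t)-\Phi(s)\ge\tfrac12(t-s)^2+100\,(t-s)\qquad\text{for all }s<t,$$
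then $\mu$ satisfies $T_2(1)$.
\end{lemma}

\begin{proof}
Let $\alpha(r)=\max(r/2,\,r-2\sqrt r)$. Then
$\int_0^\infty e^{\alpha(r)-r}dr\le2+\frac12<e$, so \eqref{iso} shows that $m$
satisfies \eqref{Halpha}. By Proposition \ref{general}, $m$ satisfies
\eqref{Tbeta} with the nondecreasing cost
$\beta(y)=\inf_{0\le s\le y}\{\alpha(s)+(y-s)^2/280\}$. This cost satisfies
$$\beta(y)\ge\min\Big(\frac y4,\frac{y^2}{1120}\Big)
\qquad\text{and}\qquad\beta(y)\ge y-2\sqrt y-70 .$$
Take $y=r^2/2+100r$. For $r\le1$ the first bound gives $\beta(y)\ge r^2/2$. For
$r\ge1$ the second bound gives the same conclusion, because
$2\sqrt y+70\le91r$. Hence $\beta(|\Phi(t)-\Phi(s)|)\ge(t-s)^2/2$ for all $s,t$.
Since $\Phi$ preserves relative entropies, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thOV}]
It is enough to treat $n=1$, $C=1$ and $K=-1$. A dilation then gives $T_2(C)$
with $V''\ge-1/C\ge K$. For $n>1$, take the product with Gaussian measures of
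variance $C$ and use the tensorization of $T_2$ (\cite{Ta}).
\smallskip

{\it Step 1: a sawtooth function.} Let $L_0=0$ and $L_k=L_{k-1}^2+1$. Define
$$q(x)=4x^2+2\quad\text{for }x<0,\qquad
q(x)=2L_{k-1}+L_k-x\quad\text{for }L_{k-1}\le x<L_k .$$
We claim that
\begin{equation}\label{saw}
\Delta(s,t):=\int_s^tq(x)\,dx-\tfrac12(t-s)^2\ \ge\ 0\qquad\text{for all }s\le t .
\end{equation}
Note that $\Delta(s,t)=\int_s^t(q(x)-(t-x))\,dx$. This is nonnegative if
$t\le0$, because $q(x)\ge|x|$ for $x<0$. It is at least $2L_{k-1}(t-s)$ if $s$
and $t$ both lie in $[L_{k-1},L_k]$. If $s\le L_{k-1}\le t\le L_k$, then
\begin{align*}
\Delta(s,t)&=\Delta(s,L_{k-1})+\Delta(L_{k-1},t)-(L_{k-1}-s)(t-L_{k-1})\\
&\ge\Delta(s,L_{k-1})+(L_{k-1}+s)(t-L_{k-1}).
\end{align*}
For $s\ge0$, \eqref{saw} follows by induction on $k$. For $s<0<t$, iterate the
same inequality. Only the indices $k$ with $L_{k-1}<|s|$ give negative terms,
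and they satisfy $L_k\le s^2+1$. Therefore
$$\Delta(s,t)\ge\Delta(s,0)-|s|(s^2+1)=\tfrac13|s|^3-\tfrac12s^2+|s|\ge0 .$$

{\it Step 2: the potential.} On $[0,\infty)$, $q(x)+x$ is a nondecreasing step
function. Choose a smooth nondecreasing function $Q$ on $[0,\infty)$ with
$Q(x)\ge q(x)+x$, and with equality on each interval $[L_{k-1},L_k-\frac12]$.
Let $b=1000$ and $\eta=b^{-2}$, and set
$$V'(x)=b+1+Q(x)-x\quad(x\ge\eta),\qquad V'(x)=-(b+1+q(x))\quad(x\le-\eta).$$
On $[-\eta,\eta]$ put $V'=\theta\,(b+2-x)-(1-\theta)(b+3+4x^2)$, where $\theta$
is smooth and nondecreasing, equal to $0$ near $-\eta$ and to $1$ near $\eta$.
Then $V$ is smooth, $V''\ge-1$ on $\R$, and $|V'|\le b+4$ on $[-\eta,\eta]$. We
choose the additive constant so that $\mu=e^{-V}dx$ is a probability measure.
\smallskip

{\it Step 3: $\mu$ satisfies $T_2(1)$.} The increasing map $\Phi$ from $\mu$ to
$m$ satisfies
$$\Phi'(x)=\frac{e^{-V(x)}}{\min\big(\mu((-\infty,x]),\,\mu([x,\infty))\big)}.$$
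On $[\eta,\infty)$ the function $p=V'-1$ is at least $b+q\ge1$, and
$$-\Big(\frac{e^{-V}}p\Big)'=e^{-V}\Big(1+\frac{p+V''}{p^2}\Big)\ge e^{-V}.$$
Hence $\mu([x,\infty))\le e^{-V(x)}/p(x)$ and $\Phi'(x)\ge b+q(x)$ for
$x\ge\eta$. The same argument applied to $V(-x)$ gives $\Phi'\ge b+q$ on
$(-\infty,-\eta]$. For $|x|\le\eta$ we have $q(x)\le3$ and
$$e^{V(x)}\mu([x,\infty))\le e^{2\eta(b+4)}\Big(2\eta+\frac1b\Big)\le\frac2b .$$
Thus $\Phi'\ge q+100$ on $\R$. By \eqref{saw} and Lemma \ref{line}, $\mu$
satisfies $T_2(1)$.
\smallskip

{\it Step 4: there is no logarithmic Sobolev inequality.} For large $k$ let
$x_k=L_k-1$ and $p_k=b+3+2L_{k-1}$. Then $p_k^2=O(L_k)$, and $0<V'\le p_k$ on
$[x_k-1,x_k]$. The Lipschitz function
$f_k(x)=\min\big(1,(1+p_k(x-x_k))_+\big)$ satisfies
$$\int(f_k')^2d\mu\le e\,p_k\,e^{-V(x_k)},\qquad
\int f_k^2\,d\mu\ge\frac{e^{-V(x_k)}}{3p_k}.$$
By Jensen's inequality,
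$\Ent_\mu(f_k^2)\ge\log(1/\mu(f_k>0))\int f_k^2\,d\mu$. By Step 3 and
\eqref{saw},
$$\log\frac1{\mu(f_k>0)}\ge\Phi(x_k-1)\ge\Phi(0)+\tfrac12(L_k-2)^2 .$$
Consequently
$$\frac{\Ent_\mu(f_k^2)}{\int(f_k')^2d\mu}
\ge\frac{\Phi(0)+\frac12(L_k-2)^2}{3e\,p_k^2}\longrightarrow\infty .\qedhere$$
\end{proof}

We end with two examples concerning the optimality of the earlier statements.

\begin{remark}\label{remerror}
When $G/C_P\to\infty$, an error of order $C_P$ does occur in Theorem \ref{main}.
Let $N$ be large, and let $\mu$ be the image of $m$ under the map equal to
$\min(x,N)$ for $x\ge0$ and to $\max(3x,-\sqrt N)$ for $x<0$. This map is
$3$-Lipschitz, so $C_P\le36$. The mean of $\mu$ is $-1+o(1)$ and
$\mu(\{N\})=e^{-N}/2$. Testing \eqref{T2} on the Dirac mass at $N$ gives
$$2C_T\ge N+2-\log2-o(1).$$

Now let $0<\mu(B)\le1/2$ and $f=d(\cdot,B^c)$. The closure of $B^c$ meets both
$[-\sqrt N,0]$ and $[0,N]$, so $f\le N$ on the support of $\mu$. By \eqref{iso},
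$\mu_B(f>r)\le e^{-r/3}$ for all $r$. Let $r>\sqrt N$, and let $x_0$ be the
infimum of the points of the support where $f>r$, if there are any. Then
$x_0\ge0$ and $(x_0-r,x_0+r)\subset B$. As $\mu(B)\le1/2$, this forces
$x_0-r\ge-o(1)$. Comparing $\mu([x_0,\infty))$ with $\mu((x_0-r,x_0))$, we get
$\mu_B(f>r)\le(1+o(1))e^{-r}$, uniformly in $B$ and $r>\sqrt N$. Hence
$$\int e^{\frac{f^2}{N+1}}d\mu_B
=1+\int_0^N\frac{2r}{N+1}\,e^{\frac{r^2}{N+1}}\,\mu_B(f>r)\,dr
\le1+\frac2e+o(1)<e .$$
So $2G\le N+1$ and $C_T-G\ge1/7\ge C_P/252$ for large $N$, while $G\to\infty$ by
\eqref{first}.

We do not know the true order of $C_T-C_P$ when $G/C_P\to0$, nor the best
numerical constants in \eqref{mainineq}.
\end{remark}

\begin{remark}\label{remlog}
Assuming only a Poincar\'e inequality and (EI), \cite[Theorem 1.15]{CG03} gives
$W_2^2\le C\big(1+\sqrt{\log^+(1/H)}\,\big)H$. Gozlan's counterexample
\cite{Go12} shows that some unbounded factor is needed. The test measures in
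\eqref{local} show that this factor has the right order.

Take $V$ smooth and even, comparable to $x^2$ at infinity, with $V'\ge1$ on
$[1,\infty)$ and $V'=1$ on $[R,3R]$ for $R=4^k$, $k\ge1$. Then $\mu=e^{-V}dx$
satisfies (EI) and, by Muckenhoupt's criterion, a Poincar\'e inequality. Apply
\eqref{local} with $B=(R,\infty)$, $\rho=\mu_{[2R,2R+1]}$ and
$f=\min((x-R)_+,R)$. It gives
$$H(\nu,\mu)=\mu(B)\,(R+O(1)),\qquad W_2^2(\nu,\mu)\ge\mu(B)\,(R-O(1))^2 .$$
Since $\log(1/\mu(B))$ is of order $R^2$, we obtain
$W_2^2\ge c\,H\sqrt{\log(1/H)}$ along a sequence on which $H\to0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS13} L. Ambrosio, N. Gigli and G. Savar\'e. Density of Lipschitz
functions and equivalence of weak gradients in metric measure spaces.
{\em Rev. Mat. Iberoam.} 29 (2013).

\bibitem{AGS14} L. Ambrosio, N. Gigli and G. Savar\'e. Calculus and heat flow in
metric measure spaces and applications to spaces with Ricci bounds from below.
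{\em Invent. Math.} 195 (2014).

\bibitem{BGL} S. G. Bobkov, I. Gentil and M. Ledoux. Hypercontractivity of
Hamilton--Jacobi equations. {\em J. Math. Pures Appl.} 80 (2001).

\bibitem{BG} S. G. Bobkov and F. G\"otze. Exponential integrability and
transportation cost related to logarithmic Sobolev inequalities.
{\em J. Funct. Anal.} 163 (1999).

\bibitem{BH} S. G. Bobkov and C. Houdr\'e. Isoperimetric constants for product
probability measures. {\em Ann. Probab.} 25 (1997).

\bibitem{CG03} P. Cattiaux and A. Guillin. A criterion for Talagrand's quadratic
transportation cost inequality. arXiv:math/0312081 (2003).

\bibitem{CG06} P. Cattiaux and A. Guillin. On quadratic transportation cost
inequalities. {\em J. Math. Pures Appl.} 86 (2006).

\bibitem{CGW} P. Cattiaux, A. Guillin and L. Wu. A note on Talagrand's
transportation inequality and logarithmic Sobolev inequality.
{\em Probab. Theory Related Fields} 148 (2010).

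\bibitem{CW} X. Chen and F.-Y. Wang. Optimal integrability condition for the
log-Sobolev inequality. {\em Q. J. Math.} 58 (2007).

\bibitem{DGW} H. Djellout, A. Guillin and L. Wu. Transportation cost-information
inequalities and applications to random dynamical systems and diffusions.
{\em Ann. Probab.} 32 (2004).

\bibitem{Go09} N. Gozlan. A characterization of dimension free concentration in
terms of transportation inequalities. {\em Ann. Probab.} 37 (2009).

\bibitem{Go12} N. Gozlan. Transport-entropy inequalities on the line.
{\em Electron. J. Probab.} 17 (2012). arXiv:1203.0326.

\bibitem{GRS11} N. Gozlan, C. Roberto and P.-M. Samson. A new characterization
of Talagrand's transport-entropy inequalities and applications.
{\em Ann. Probab.} 39 (2011).

\bibitem{GRS14} N. Gozlan, C. Roberto and P.-M. Samson. Hamilton Jacobi
equations on metric spaces and transport entropy inequalities.
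{\em Rev. Mat. Iberoam.} 30 (2014).

\bibitem{GLWW} A. Guillin, C. L\'eonard, F.-Y. Wang and L. Wu.
Transportation-information inequalities for Markov processes (II): relations
with other functional inequalities. arXiv:0902.2101 (2009).

\bibitem{Jo} B. Jourdain. Equivalence of the Poincar\'e inequality with a
transport-chi-square inequality in dimension one.
{\em Electron. Commun. Probab.} 17 (2012).

\bibitem{LW} R. Lata{\l}a and J. O. Wojtaszczyk. On the infimum convolution
inequality. {\em Studia Math.} 189 (2008). arXiv:0801.4036.

\bibitem{Le} M. Ledoux. Remarks on some transportation cost inequalities.
Notes (2018).

\bibitem{Liu} Y. Liu. The Poincar\'e inequality and quadratic
transportation-variance inequalities. {\em Electron. J. Probab.} 25 (2020).
arXiv:1902.04196.

\bibitem{OV} F. Otto and C. Villani. Generalization of an inequality by
Talagrand and links with the logarithmic Sobolev inequality.
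{\em J. Funct. Anal.} 173 (2000).

\bibitem{Pe} R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm,
and localization of Wasserstein distance.
{\em ESAIM Control Optim. Calc. Var.} 24 (2018).

\bibitem{Ta} M. Talagrand. Transportation cost for Gaussian and other product
measures. {\em Geom. Funct. Anal.} 6 (1996).

\bibitem{Wa} F.-Y. Wang. Logarithmic Sobolev inequalities: conditions and
counterexamples. {\em J. Operator Theory} 46 (2001).

\end{thebibliography}

\end{document}
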